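\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\poinc}[1]{\mathrm{c_p}(#1)}
\newcommand{\dmu}{\,d\mu}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Variance estimates for invariant measures\\ and arbitrary functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barthe and Cordero-Erausquin bounded the variance of a function sharing the symmetries of a measure in terms of the spectral gaps of slices of the measure. We extend their weighted estimate to all functions, with the optimal constant one and with no spectral assumption on the group. For convex bodies and reflections, we show that their stronger inequality, of Brascamp--Lieb type, also holds for all functions, up to a universal factor which cannot be one.
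\end{abstract}

\section{Introduction}

Many estimates for the variance under a probability measure $d\mu=e^{-\Phi}dx$ on $\R^n$ have the form
$$\var_\mu(f)\le \int W\nabla f\cdot\nabla f\dmu$$
for a field $W$ of positive matrices. The best constant scalar $W$ is the Poincar\'e constant $\poinc{\mu}$. When $D^2\Phi>0$, the Brascamp--Lieb inequality \cite{BL} allows $W=(D^2\Phi)^{-1}$. This choice says nothing about convex bodies or non-convex potentials.

Building on work of Klartag \cite{K1}, Barthe and Cordero-Erausquin \cite{BCE} showed that symmetries can make up for missing convexity. Let $R_1,\dots,R_m\neq\id$ be linear isometries preserving $\mu$, let $P_i$ be the orthogonal projection onto $E_i=\fix(R_i)^\perp$, and suppose that
\begin{equation}\label{decomp}
\sum_{i=1}^m c_iP_i=\id,\qquad c_i>0 .
\end{equation}
Let $w_i(x)$ be the Poincar\'e constant of $\mu$ conditioned to the slice $x+E_i$. Their main theorem \cite[\S3]{BCE} concerns functions $f$ which are \emph{invariant under all the $R_i$}. It states that
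\begin{equation}\label{BCE1}
\var_\mu(f)\le\int H^{-1}\nabla f\cdot\nabla f\dmu\qquad\text{if}\quad H:=D^2\Phi+\sum_i\frac{c_i}{w_i}P_i>0,
\end{equation}
and that, if $D^2\Phi\ge\rho\,\id$ and $w_i^{-1}+\rho\ge0$,
\begin{equation}\label{BCE2}
\var_\mu(f)\le\sum_ic_i\int\frac{|P_i\nabla f|^2}{w_i^{-1}+\rho}\dmu .
\end{equation}
They reach other functions by a symmetrization partly due to Fleury. This requires the family $(R_i,c_i)$ to be stable under conjugacy, and the group it generates to satisfy a discrete Poincar\'e inequality with coefficients $d_i$. For $\rho\le0$ the outcome is \eqref{BCE2} with $c_i+4d_i$ in place of $c_i$, see \cite[\S5]{BCE}. The loss is a factor $2$ for the symmetries of the simplex, and for other groups it can be arbitrarily large.

One motivation for these inequalities was the Kannan--Lov\'asz--Simonovits conjecture. It has now been proved, for unconditional measures in \cite{MZ} and in general in \cite{BKL,BaK} and in work of Song and Zhang. That theorem does not contain \eqref{BCE1} or \eqref{BCE2}: the weights $w_i$ may tend to zero, and weighted inequalities of this kind are not governed by linear functions (Section~\ref{sec:limits}). Weighted inequalities have been developed further for unconditional and related log-concave measures \cite{K2,CG,KM}. Barthe and Klartag \cite{BK} showed that the unweighted Poincar\'e constant of an even or unconditional log-concave measure may be computed on functions with an antisymmetry. The improved Brascamp--Lieb inequalities under symmetry in \cite{CR,CLR} are again for even or unconditional functions. For general isometries and general functions we know of no improvement on \cite[\S5]{BCE}.

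Our main result, Theorem~\ref{th:main}, is an inequality for all functions which holds under the hypotheses of \eqref{BCE2}, reduces to \eqref{BCE2} on invariant functions, and is an equality on linear ones. It implies that \emph{the terms $4d_i$ can be deleted, together with the spectral assumption on the group}. For instance, if $\mu$ is log-concave and $(R_i,c_i)$ is stable under conjugacy, then every function satisfies
\begin{equation}\label{clean}
\var_\mu(f)\le\sum_ic_i\int w_i\,|P_i\nabla f|^2\dmu .
\end{equation}
The proof does not symmetrize $f$. On an eigenspace where the discrete Laplacian of the group equals $\delta<1$, that Laplacian accounts for a fraction $\delta$ of the variance. We show that the $L^2$ method, run on vector fields which need not be gradients, accounts for the remaining fraction $1-\delta$.

We also extend the matrix inequality \eqref{BCE1}. For a convex body and any reflections satisfying \eqref{decomp}, it holds for all functions with the factor $18\pi^2$, and there is a version for log-concave measures (Theorem~\ref{th:refl}). When the $E_i$ are mutually orthogonal, it holds for all functions with the optimal factor $2$, without convexity (Proposition~\ref{prop:two}). We do not obtain \eqref{BCE1} for all functions in full generality.

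Section~\ref{sec:L2} collects what we need from the $L^2$ method. The main theorem is proved in Section~\ref{sec:main} and applied in Section~\ref{sec:weighted}. Section~\ref{sec:matrix} treats the matrix inequality, and Section~\ref{sec:limits} rules out some natural strengthenings. Facts on reflection groups are gathered in an Appendix.

\medskip
Let us fix the setting. The probability measure $\mu$ is of one of two kinds:
\begin{itemize}
\item[(a)] $d\mu=e^{-\Phi}dx$ with $\Phi\in C^2(\R^n)$;
\item[(b)] $\mu$ is uniform on a convex body $K$. Then $\Phi$ is constant on $K$ and $+\infty$ outside, and we put $D^2\Phi=0$.
\end{itemize}
The letter $f$ always denotes a locally Lipschitz function on $\R^n$ which belongs to $L^2(\mu)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mu)$, for functions and for vector fields. The compact group of linear isometries preserving $\mu$ is $\cO_n(\mu)$. The conditional measure on $x+E$, defined for $\mu$-almost every $x$, is $\mu_{x,E}$, so that $w_i(x)=\poinc{\mu_{x,E_i}}\in(0,+\infty]$. The reflection with unit normal $\theta$ is $S_\theta$. We agree that $0/0=0$ and $a/0=+\infty$ for $a>0$.

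\section{The $L^2$ method and the action of isometries}\label{sec:L2}

Let $Lu=\Delta u-\nabla\Phi\cdot\nabla u$. In case (a), let $\cD=C_c^\infty(\R^n)$ and let $\cS$ be the space of compactly supported $H^1$ functions. In case (b), let $\cD$ consist of the $u\in H^2(K)$ satisfying the Neumann condition, and let $\cS=H^1(K)$. We use three classical facts. For $u\in\cD$,
\begin{equation}\label{ipp}
\langle f,-Lu\rangle=\int\nabla f\cdot\nabla u\dmu,
\end{equation}
\begin{equation}\label{bochner}
\|Lu\|^2\ge\int\Big(|D^2u|_{\rm HS}^2+D^2\Phi\,\nabla u\cdot\nabla u\Big)\dmu,
\end{equation}
and $L\cD$ is dense in the space $L^2_0(\mu)$ of functions of mean zero. See \cite{CFM} and \cite[\S2]{BCE} for (a), and \cite[\S\S3.1--3.2]{Gr} for (b). The proof of \eqref{BCE1} in \cite{BCE} needs nothing else about $L$, so it covers both cases. Variances will be estimated through
\begin{equation}\label{dual}
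\var_\mu(f)=\sup_\psi\big(2\langle f,\psi\rangle-\|\psi\|^2\big),
\end{equation}
where $\psi$ runs over any dense subspace of $L^2_0(\mu)$.

An element $g\in\cO_n(\mu)$ acts on functions and on vector fields by
$$U_g\varphi(x)=\varphi(g^{-1}x),\qquad \wt U_gV(x)=gV(g^{-1}x).$$
The operator $U_g$ preserves $\cD$ and commutes with $L$, and $\nabla U_g=\wt U_g\nabla$.

\begin{lemma}\label{lem:PW}
Let $G$ be a closed subgroup of $\cO_n(\mu)$, and $\eta$ a finite signed measure on $G$ invariant under conjugacy and inversion. Let $N=\int U_g\,d\eta(g)$, and let $\cD_N$ be the linear span of the eigenvectors of $N$ which lie in $\cD$. Then $L\cD_N$ is dense in $L^2_0(\mu)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the Haar probability of $G$. For an irreducible character $\chi$, the isotypic projection $p_\chi=\chi(\id)\int\overline{\chi(g)}\,U_g\,d\gamma(g)$ preserves the complexification of $\cD$ and commutes with $L$. By Schur's lemma, $N$ acts on its range as the real scalar $\chi(\id)^{-1}\int\chi\,d\eta$. Hence the real part of $p_\chi u$ is in $\cD_N$ for $u\in\cD$. By the Peter--Weyl theorem, $Lu=\sum_\chi Lp_\chi u$ in $L^2(\mu)$, and it remains to take real parts.
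\end{proof}

For $R\in\cO_n(\mu)$, let $\Pi_R$ and $\wt\Pi_R$ be the averages of $U_h$ and $\wt U_h$ over the closed group $G_R$ generated by $R$. For a reflection, $\Pi_R\varphi$ is the even part of $\varphi$. Call a measurable function $\lambda\ge0$, finite almost everywhere, \emph{admissible for $R$} if
$$\int\lambda\varphi^2\dmu\le\int|\nabla\varphi|^2\dmu\qquad\text{for all }\varphi\in\cS\text{ with }\Pi_R\varphi=0 .$$

\begin{fact}\label{fact}
Let $R\in\cO_n(\mu)\setminus\{\id\}$ and $E=\fix(R)^\perp$.
\begin{enumerate}
\item If $\Pi_R\varphi=0$, then $\int\varphi\,d\mu_{x,E}=0$ for almost every $x$. Consequently $x\mapsto\poinc{\mu_{x,E}}^{-1}$ is admissible for $R$.
\item The operators $P_E$ and $\wt\Pi_R$ commute, and each coordinate $\varphi$ of a field $P_E\wt\Pi_RV$ satisfies $\Pi_R\varphi=0$.
\item If $\mu$ is log-concave and $R=S_\theta$, then $(2x\cdot\theta)^{-2}$ is admissible for $R$.
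\end{enumerate}
\end{fact}

\begin{proof}
The first two items are variants of observations in \cite{BCE}. Each $h\in G_R$ preserves $\mu_{x,E}$, so $\varphi$ and $\Pi_R\varphi$ have the same mean on the slice. Admissibility follows by integrating the Poincar\'e inequalities of the slices.

Each $h\in G_R$ commutes with $P_E$, and the field $W=P_E\wt\Pi_RV$ satisfies $W(hx)=hW(x)$. The average of $h$ over $G_R$ is $\id-P_E$, which annihilates $W(x)\in E$. This gives the second item.

For the third, the density of $\mu$ on a line parallel to $\theta$ is even and unimodal in $t=x\cdot\theta$. It is thus a mixture of indicators of intervals $[-a,a]$. On each of them Hardy's inequality $\int\varphi^2/(4t^2)\le\int(\varphi')^2$ holds for odd $\varphi$.
\end{proof}

\section{A variance estimate for all functions}\label{sec:main}

We write $\Pi_i$ and $\wt\Pi_i$ for the averages associated with $R_i$.

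\begin{theorem}\label{th:main}
Let $G$ be a closed subgroup of $\cO_n(\mu)$ with Haar probability $\gamma$. Let $R_1,\dots,R_m\in G\setminus\{\id\}$ and $c_1,\dots,c_m>0$ satisfy \eqref{decomp}, or merely
\begin{equation}\label{cover}
\int_G g\Big(\sum_ic_iP_i\Big)g^{-1}\,d\gamma(g)\ge\id .
\end{equation}
Let $\rho$ be a continuous $G$-invariant function such that $D^2\Phi\ge\rho\,\id$. Let $\lambda_i$ be admissible for $R_i$, for instance $\lambda_i=w_i^{-1}$, and assume $\lambda_i+\rho\ge0$ almost everywhere. Put
$$\cQ(f)=\sum_{i=1}^mc_i\int\left(\frac{|P_i\nabla\Pi_if|^2}{\lambda_i+\rho}+(f-\Pi_if)^2\right)d\mu .$$
Then for every $f$,
\begin{equation}\label{main}
\var_\mu(f)\le\int_G\cQ(f\circ g)\,d\gamma(g).
\end{equation}
Under \eqref{decomp}, if $\mu$ has finite second moments, every linear function gives equality.
\end{theorem}

Take $\lambda_i=w_i^{-1}$, and for $G$ the closed group generated by the $R_i$. If $f$ is invariant, \eqref{main} is exactly \eqref{BCE2}. Suppose instead that the family is \emph{stable under conjugacy}, meaning that conjugation by each $g\in G$ permutes the pairs $(R_i,c_i)$. Then a change of variables gives $\cQ(f\circ g)=\cQ(f)$, and \eqref{main} reads $\var_\mu(f)\le\cQ(f)$ for all $f$. In general, the integral over $G$ spreads the coefficient $c_i$ evenly over the conjugates of $R_i$, which are also symmetries of $\mu$.

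\begin{proof}
Set $T_i=P_i\wt\Pi_i$. We use one operator on functions and two on vector fields:
\begin{align*}
N&=\int_G\sum_ic_i\,U_g(I-\Pi_i)U_g^{-1}\,d\gamma(g),\\
\wt N&=\int_G\sum_ic_i\,\wt U_g(I-\wt\Pi_i)\wt U_g^{-1}\,d\gamma(g),\qquad
B=\int_G\sum_ic_i\,\wt U_gT_i\wt U_g^{-1}\,d\gamma(g).
\end{align*}
The operator $N$ is non-negative and has the form required in Lemma~\ref{lem:PW}, and $\nabla N=\wt N\nabla$. The operator $B$ commutes with every $\wt U_g$, hence with $\wt N$.

Fix $u\in\cD_N$. Write it as a finite sum $u=\sum_\delta u_\delta$ over distinct $\delta\ge0$, with $u_\delta\in\cD$ and $Nu_\delta=\delta u_\delta$. Put $\psi=-Lu$ and $\psi_\delta=-Lu_\delta$. Since $N\psi_\delta=\delta\psi_\delta$, the $\psi_\delta$ are orthogonal. By \eqref{dual}, it suffices to bound $2\langle f,\psi\rangle-\|\psi\|^2$ by the right-hand side of \eqref{main}.

\smallskip
\emph{Step 1: two inequalities for $B$.} Let $\cX$ be the space of vector fields with coordinates in $\cS$. In case (a) we also require them to vanish outside a fixed centered ball containing the supports of the $u_\delta$. It is a Hilbert space for the $H^1(\mu)$ scalar product, and it carries the bounded symmetric form
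$$q(V,W)=\int\Big(\sum_{k=1}^n\nabla V_k\cdot\nabla W_k+\rho\,V\cdot W\Big)\dmu .$$
Consider any of the three forms $L^2(\mu)$, $H^1(\mu)$ and $q$. It is preserved by the $\wt U_g$, and multiplication by $P_i$ is symmetric for it. Hence $P_i$, $\wt\Pi_i$ and $T_i$ are commuting symmetric idempotents, and $\wt N$ and $B$ are symmetric, for all three forms.

In the Hilbert space $\cX$ we have $P_i=T_i+P_i(I-\wt\Pi_i)\le T_i+(I-\wt\Pi_i)$. Conjugate by $\wt U_g$, multiply by $c_i$, sum, and integrate over $G$. Since $\wt U_gP_i\wt U_g^{-1}$ is multiplication by $gP_ig^{-1}$, assumption \eqref{cover} gives
\begin{equation}\label{key}
B+\wt N\ge I .
\end{equation}
Next, by the second item of Fact~\ref{fact}, the admissibility of $\lambda_i$ applies to each coordinate of a field in the range of $T_i$. So for $V\in\cX$,
\begin{equation}\label{qB}
\begin{split}
q(BV,V)&=\int_G\sum_ic_i\,q\big(T_i\wt U_g^{-1}V,T_i\wt U_g^{-1}V\big)\,d\gamma(g)\\
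&\ge\int_G\sum_ic_i\int(\lambda_i+\rho)\,|T_i\wt U_g^{-1}V|^2\dmu\,d\gamma(g)\ \ge\ 0 .
\end{split}
\end{equation}

\smallskip
\emph{Step 2: splitting $\psi$.} We construct $Z\in\cX$ and $\zeta\in L^2(\mu)$ such that
\begin{equation}\label{split}
\langle f,\psi\rangle=\int\nabla f\cdot BZ\dmu+\langle f,N\zeta\rangle,\qquad q(BZ,Z)+\langle N\zeta,\zeta\rangle\le\|\psi\|^2 .
\end{equation}
The closed subspaces $\cX_\delta=\ker(\wt N-\delta)$ of $\cX$ are stable under $B$ and mutually $q$-orthogonal, and $\nabla u_\delta\in\cX_\delta$. It is therefore enough to achieve \eqref{split} for each $\psi_\delta$, with $Z_\delta\in\cX_\delta$ and $\zeta_\delta$ a multiple of $\psi_\delta$, and then to sum.

If $\delta\ge1$, take $Z_\delta=0$ and $\zeta_\delta=\psi_\delta/\delta$.

If $\delta<1$, then $B\ge(1-\delta)I$ on $\cX_\delta$ by \eqref{key}, so $B$ is invertible there. Take
$$Z_\delta=(1-\delta)B^{-1}\nabla u_\delta,\qquad\zeta_\delta=\psi_\delta .$$
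The identity in \eqref{split} follows from \eqref{ipp}. For the inequality, note that continuous functions of $B|_{\cX_\delta}$ are norm limits of polynomials in $B$, and so are $q$-symmetric. Applying \eqref{qB} to $Y=B^{-1}\big(B-(1-\delta)I\big)^{1/2}\nabla u_\delta$, we get
$$0\le q(BY,Y)=q(\nabla u_\delta,\nabla u_\delta)-(1-\delta)\,q(B^{-1}\nabla u_\delta,\nabla u_\delta).$$
Together with \eqref{bochner}, this yields
$$q(BZ_\delta,Z_\delta)=(1-\delta)^2q(\nabla u_\delta,B^{-1}\nabla u_\delta)\le(1-\delta)\,q(\nabla u_\delta,\nabla u_\delta)\le(1-\delta)\|\psi_\delta\|^2 .$$
As $\langle N\zeta_\delta,\zeta_\delta\rangle=\delta\|\psi_\delta\|^2$, \eqref{split} is proved.

\smallskip
\emph{Step 3: duality.} Since $T_i\wt U_g^{-1}\nabla f=P_i\nabla\Pi_i(f\circ g)$, we have
\begin{align*}
2\int\nabla f\cdot BZ\dmu&=2\int_G\sum_ic_i\int P_i\nabla\Pi_i(f\circ g)\cdot T_i\wt U_g^{-1}Z\dmu\,d\gamma(g)\\
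&\le\int_G\sum_ic_i\int\frac{|P_i\nabla\Pi_i(f\circ g)|^2}{\lambda_i+\rho}\dmu\,d\gamma(g)+q(BZ,Z).
\end{align*}
Here we used $2a\cdot b\le|a|^2/t+t|b|^2$ with $t=\lambda_i+\rho$, and then \eqref{qB}. Moreover $2\langle f,N\zeta\rangle\le\langle Nf,f\rangle+\langle N\zeta,\zeta\rangle$, and
$$\langle Nf,f\rangle=\int_G\sum_ic_i\,\|(I-\Pi_i)(f\circ g)\|^2\,d\gamma(g).$$
Adding and using \eqref{split} gives $2\langle f,\psi\rangle\le\int_G\cQ(f\circ g)\,d\gamma(g)+\|\psi\|^2$, which proves \eqref{main}.

\smallskip
Finally assume \eqref{decomp} and let $f(x)=a\cdot x$. Then $f-\Pi_if=a\cdot P_ix$ and $P_i\nabla\Pi_if=0$. The barycenter of $\mu$ is fixed by all the $R_i$, so it is $0$. The covariance matrix $C$ commutes with $R_i$, hence with $P_i$. Thus $\cQ(f)=\sum_ic_i\,CP_ia\cdot a=\var_\mu(f)$. The same applies to each $f\circ g$.
\end{proof}

\section{Weighted Poincar\'e inequalities}\label{sec:weighted}

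When $\rho\le0$, the two terms of $\cQ$ merge into a single gradient term at no cost.

\begin{corollary}\label{cor}
Let $G$, $R_i$, $c_i$ be as in Theorem~\ref{th:main}. Let $\alpha\ge0$ be a continuous $G$-invariant function such that $D^2\Phi\ge-\alpha\,\id$ and $w_i^{-1}>\alpha$ almost everywhere. Put
$$\cE(f)=\sum_{i=1}^mc_i\int\frac{|P_i\nabla f|^2}{w_i^{-1}-\alpha}\dmu .$$
Then $\var_\mu(f)\le\int_G\cE(f\circ g)\,d\gamma(g)$ for every $f$. If the family $(R_i,c_i)$ is stable under conjugacy, then
$$\var_\mu(f)\le\cE(f)\qquad\text{for every } f.$$
\end{corollary}

\begin{proof}
We check that $\cQ(f)\le\cE(f)$ for $\rho=-\alpha$ and $\lambda_i=w_i^{-1}$, assuming $\cE(f)<\infty$. The weight $a_i=(w_i^{-1}-\alpha)^{-1}$ is $G_{R_i}$-invariant, so $\wt\Pi_i$ is an orthogonal projection in $L^2(a_i\mu;\R^n)$. Hence
$$\int a_i|P_i\nabla f|^2\dmu=\int a_i|P_i\nabla\Pi_if|^2\dmu+\int a_i|P_i\nabla(f-\Pi_if)|^2\dmu .$$
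By Fact~\ref{fact}, $f-\Pi_if$ has mean zero on almost every slice parallel to $E_i$. Since $a_i\ge w_i$, the last integral is at least $\|f-\Pi_if\|^2$.
\end{proof}

The constant one is optimal for every family satisfying \eqref{decomp}, since linear functions give equality for the standard Gaussian measure with $\alpha=0$. The same example shows that \eqref{BCE2} with $\rho>0$ fails for general functions. In that range the two terms of $\cQ$ must be kept apart. Here are some instances of the corollary.

\begin{itemize}
\item Suppose that $G$ acts irreducibly on $\R^n$. By Schur's lemma, \eqref{cover} holds for a single, arbitrary $R\in G\setminus\{\id\}$, with $c=n/\dim E$ and $E=\fix(R)^\perp$. For log-concave $\mu$ we obtain
$$\var_\mu(f)\le\frac n{\dim E}\int_G\int\poinc{\mu_{x,gE}}\,|P_{gE}\nabla f(x)|^2\dmu(x)\,d\gamma(g).$$

\item Let $r<k$ with $r$ odd, and index the coordinates by the $r$-element subsets $A$ of $\{1,\dots,k\}$. Let $R_i$ change the sign of $x_A$ when $i\in A$. These isometries preserve, for example, any $\cO_k$-invariant measure on $\Lambda^r\R^k$. Here $c_i=1/r$. The group is $\{-1,1\}^k$, whose discrete Poincar\'e inequality forces $d_i\ge1/4$. So Corollary~\ref{cor} improves the corresponding bound of \cite[\S5]{BCE} by a factor of at least $1+r$.

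\item Consider a conservative spin system: $\mu^{n|s}$ has density proportional to $e^{-\sum V(x_i)}$ on the hyperplane $\{\sum x_i=ns\}$, where $V\in C^2(\R)$ and $V''\ge-\alpha$ for a constant $\alpha\ge0$. Put $\lambda(t)=\poinc{\mu^{2|t}}^{-1}$. The transpositions decompose the identity with coefficients $2/n$. As noted in \cite[\S7]{BCE}, the slice in direction $e_i-e_j$ is a copy of $\mu^{2|(x_i+x_j)/2}$. If $\lambda>\alpha$ pointwise, we get
$$\var_{\mu^{n|s}}(f)\le\frac1n\sum_{i<j}\int\frac{(\partial_if-\partial_jf)^2}{\lambda\big(\frac{x_i+x_j}2\big)-\alpha}\,d\mu^{n|s}$$
for all $f$. This is half of the bound that follows from \cite{BCE}, and it is sharp for quadratic $V$.
\end{itemize}

\section{The matrix inequality for all functions}\label{sec:matrix}

We turn to \eqref{BCE1}. For the standard Gaussian measure $H=2\,\id$, so an extension to all functions must in general lose a factor of at least $2$.

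\subsection{Orthogonal decompositions}

For unconditional measures, and for their analogues by blocks, this is the only loss. The proof uses the decomposition by parity of \cite{K1,BK}.

\begin{proposition}\label{prop:two}
Let $R_1,\dots,R_m\in\cO_n(\mu)\setminus\{\id\}$ be such that $\R^n$ is the orthogonal sum of the $E_i$. If $H=D^2\Phi+\sum_iw_i^{-1}P_i>0$, then for every $f$,
$$\var_\mu(f)\le2\int H^{-1}\nabla f\cdot\nabla f\dmu .$$
\end{proposition}

\begin{proof}
Assume that the right-hand side is finite. The $R_i$ commute, and the group they generate preserves both sides. So both sides are additive along the decomposition
$$f=f_0+f_1+\dots+f_m,\qquad f_0=\Pi_1\cdots\Pi_mf,\quad f_i=\Pi_1\cdots\Pi_{i-1}(I-\Pi_i)f .$$
Inequality \eqref{BCE1} applies to $f_0$. For $i\ge1$, $f_i$ has mean zero for almost every slice measure $\nu=\mu_{x,E_i}$. Let $L_\nu$ and $\cD_\nu$ be the objects of Section~\ref{sec:L2} for $\nu$, and let $u\in\cD_\nu$, so that $\nabla u\in E_i$. The quantity $\int(L_\nu u)^2d\nu$ is at least $\int D^2\Phi\,\nabla u\cdot\nabla u\,d\nu$ by \eqref{bochner}. It is at least $w_i^{-1}\int|\nabla u|^2d\nu$ by \eqref{ipp} and the Poincar\'e inequality. It is therefore at least $\frac12\int H\nabla u\cdot\nabla u\,d\nu$, and
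$$2\int\nabla f_i\cdot\nabla u\,d\nu-\int(L_\nu u)^2d\nu\le2\int H^{-1}\nabla f_i\cdot\nabla f_i\,d\nu .$$
By \eqref{dual} the supremum of the left-hand side is $\int f_i^2d\nu$. Integrate over the slices.
\end{proof}

\subsection{Reflections}

In this subsection $\mu$ is log-concave. For a unit vector $\theta$ and $x$ in the interior of the support, set
$$\ell_\theta(x)=\int_\R\min\big(1,e^{\Phi(x)-\Phi(x+s\theta)}\big)\,ds .$$
For a convex body this is the length of the chord through $x$ in direction $\theta$, and the Poincar\'e constant of that chord is $\ell_\theta(x)^2/\pi^2$. The next result involves neither stability under conjugacy nor an average over the group.

\begin{theorem}\label{th:refl}
Let $\mu$ be log-concave and invariant under reflections $S_{\theta_1},\dots,S_{\theta_m}$, where $\sum_ic_i\,\theta_i\otimes\theta_i=\id$ and $c_i>0$. Then for every $f$,
$$\var_\mu(f)\le18\int J^{-1}\nabla f\cdot\nabla f\dmu,\qquad J:=D^2\Phi+\sum_{i=1}^m\frac{c_i}{\ell_{\theta_i}^2}\,\theta_i\otimes\theta_i .$$
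In particular, for the uniform measure on a convex body, \eqref{BCE1} holds for all functions once its right-hand side is multiplied by $18\pi^2$.
\end{theorem}

The proof rests on a comparison between chords in different directions. If $S_\theta\in\cO_n(\mu)$, put
$$\tau_\theta(x)=\int_0^\infty e^{\Phi(x)-\Phi(x+s\theta)}\,ds,$$
where the sign of $\theta$ is chosen so that $x\cdot\theta\ge0$. Along the line, $\Phi$ is even and convex, so $\ell_\theta(x)=2|x\cdot\theta|+2\tau_\theta(x)$.

\begin{lemma}\label{lem:chord}
If $S_\theta,S_\omega\in\cO_n(\mu)$, then $2|\theta\cdot\omega|\,\tau_\theta\le\ell_\omega$. If $\theta,\omega$ lie in a subspace $F$ and $\mu$ is invariant under the orthogonal group of $F$, then $2\tau_\theta\le\ell_\omega$.
\end{lemma}

\begin{proof}
Assume $x\cdot\theta\ge0$, and let $y=x-(x\cdot\omega)\omega$ and $s\ge0$. Both $\Phi(x)$ and $\Phi(x-s\theta)$ are at most $\Phi(x+s\theta)$. The midpoint of $x+s\theta$ and $S_\omega(x-s\theta)$ is $y+s\kappa\omega$, where $\kappa=\theta\cdot\omega$. By convexity and invariance, $\Phi(y+s\kappa\omega)\le\Phi(x+s\theta)$. Hence
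\begin{equation}\label{chord}
e^{\Phi(x)-\Phi(x+s\theta)}\le\min\big(1,e^{\Phi(x)-\Phi(y+s\kappa\omega)}\big).
\end{equation}
For $\kappa\ne0$, the integral of the right-hand side over $s\ge0$ is $\ell_\omega(x)/(2|\kappa|)$.

In the second situation, the restriction of $\Phi$ to $x+F$ is a non-decreasing function of $|P_F\,\cdot\,|$. Since $|P_F(y+s\omega)|^2\le|P_Fx|^2+s^2\le|P_F(x+s\theta)|^2$, inequality \eqref{chord} holds with $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:refl}]
Let $G$ be the closed group generated by the $S_{\theta_i}$. We use the factors $F_a$ and the measure $\sigma$ on the normals of its reflections, described in the Appendix. Put
$$N_\theta=\tfrac12(I-U_{S_\theta}),\qquad N=\int N_\theta\,d\sigma(\theta),$$
and define $\wt N_\theta$ and $\wt N$ on vector fields in the same way. Let $u\in\cD_N$ and $\psi=-Lu$, and decompose $u=\sum u_\delta$ and $\psi=\sum\psi_\delta$ as before. By Lemma~\ref{lem:gap}, $u_0$ is $G$-invariant and all other eigenvalues satisfy $\delta\ge1$. Put $\psi'=\psi-\psi_0$ and $\zeta=\sum_{\delta\ge1}\psi_\delta/\delta$, so that
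$$N\zeta=\psi',\qquad\langle N\zeta,\zeta\rangle\le\|\psi'\|^2 .$$
For a field $M$ of non-negative matrices, write $\|V\|_M^2=\int MV\cdot V\dmu$.

\smallskip
\emph{The invariant part.} We have $|D^2u_0|_{\rm HS}^2=\sum_ic_i|\nabla\partial_{\theta_i}u_0|^2$, and $\partial_{\theta_i}u_0$ is odd under $S_{\theta_i}$. Since $\ell_\theta\ge2|x\cdot\theta|$, the third item of Fact~\ref{fact} and \eqref{bochner} give
\begin{equation}\label{invpart}
\|\nabla u_0\|_J\le\|\psi_0\| .
\end{equation}

\smallskip
\emph{A vector field for the remaining part.} Define
$$v_\theta(x)=\int_0^\infty(N_\theta\zeta)(x+s\theta)\,e^{\Phi(x)-\Phi(x+s\theta)}\,ds,\qquad V=V[\zeta]=\int v_\theta\,\theta\,d\sigma(\theta).$$
Since $N_\theta\zeta$ is odd under $S_\theta$, the function $v_\theta$ is even. In case (a) it is continuous and vanishes outside any centered ball containing the support of $\zeta$. In case (b) it vanishes at both ends of almost every chord in direction $\theta$. As $\partial_\theta(v_\theta e^{-\Phi})=-(N_\theta\zeta)e^{-\Phi}$, integration by parts along lines gives
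\begin{equation}\label{flux}
\int\nabla f\cdot V\dmu=\langle f,N\zeta\rangle=\langle f,\psi'\rangle .
\end{equation}
On a line parallel to $\theta$ with density $p$, and at $t=x\cdot\theta\ge0$, the ratio $v_\theta/\tau_\theta$ is the $p$-average of $N_\theta\zeta$ over $[t,\infty)$. Hardy's inequality in the variable $\int_t^\infty p$ therefore yields
\begin{equation}\label{hardy}
\|v_\theta/\tau_\theta\|^2\le4\|N_\theta\zeta\|^2 .
\end{equation}

\smallskip
\emph{The chord terms.} Suppose that $\theta_i$ lies in a factor $F$ on which $G$ acts as a finite group. By Cauchy--Schwarz, Lemma~\ref{lem:four} for $\sigma$, and Lemma~\ref{lem:chord},
$$\frac{(V\cdot\theta_i)^2}{\ell_{\theta_i}^2}\le4\int\frac{(\theta\cdot\theta_i)^2v_\theta^2}{\ell_{\theta_i}^2}\,d\sigma(\theta)\le\int_{\{\theta\cdot\theta_i\neq0\}}\frac{v_\theta^2}{\tau_\theta^2}\,d\sigma(\theta).$$
Lemma~\ref{lem:four}, applied now to $\sum_{\theta_i\in F}c_i\delta_{\theta_i}$, gives
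$$\sum_{\theta_i\in F}c_i\frac{(V\cdot\theta_i)^2}{\ell_{\theta_i}^2}\le4\int_F\frac{v_\theta^2}{\tau_\theta^2}\,d\sigma(\theta).$$
This bound also holds if $G$ acts on $F$ as the full orthogonal group. Indeed, the left-hand side is at most $|P_FV|^2/\min_{\theta_i\in F}\ell_{\theta_i}^2$. We have $|P_FV|^2\le\int_Fv_\theta^2\,d\sigma$ by \eqref{iso} and Cauchy--Schwarz, and the second part of Lemma~\ref{lem:chord} applies. Summing over the factors and using \eqref{hardy},
\begin{equation}\label{chordpart}
\sum_ic_i\int\frac{(V\cdot\theta_i)^2}{\ell_{\theta_i}^2}\dmu\le16\,\langle N\zeta,\zeta\rangle\le16\|\psi'\|^2 .
\end{equation}

\smallskip
\emph{The Hessian term.} It is present only in case (a). Let $M=D^2\Phi$, and let $\langle\cdot,\cdot\rangle_M$ be the non-negative form associated with $\|\cdot\|_M$. An integration by parts along lines gives
$$\|N_\theta\zeta\|^2=\int(\partial_\theta v_\theta-v_\theta\,\partial_\theta\Phi)^2\dmu=\int\big((\partial_\theta v_\theta)^2+v_\theta^2\,\partial^2_{\theta\theta}\Phi\big)\dmu\ge\|v_\theta\theta\|_M^2 .$$
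The $\wt U_g$ preserve $\langle\cdot,\cdot\rangle_M$, so the $\wt N_\theta$ are symmetric idempotents for it. Also $\wt N_\theta(v_\theta\theta)=v_\theta\theta$. By the invariance of $\sigma$ we have $V[U_g\zeta]=\wt U_gV[\zeta]$, and hence $V[N\zeta]=\wt NV[\zeta]$.

Suppose first that $\zeta=\psi_\delta/\delta$ has a single term. Then $\wt NV=\delta V$, and
$$\|V\|_M^2=\int\langle v_\theta\theta,\wt N_\theta V\rangle_M\,d\sigma(\theta)\le\langle N\zeta,\zeta\rangle^{1/2}\langle\wt NV,V\rangle_M^{1/2}=\|\psi_\delta\|\,\|V\|_M .$$
In general, the fields $V[\psi_\delta/\delta]$ belong to distinct eigenspaces of $\wt N$, so they are orthogonal for $\langle\cdot,\cdot\rangle_M$. It follows that $\|V\|_M^2\le\|\psi'\|^2$.

\smallskip
\emph{Conclusion.} With \eqref{chordpart} we have $\|V\|_J^2\le17\|\psi'\|^2$. By \eqref{invpart},
$$\|\nabla u_0+V\|_J\le\|\psi_0\|+\sqrt{17}\,\|\psi'\|\le\sqrt{18}\,\|\psi\| .$$
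By \eqref{ipp} and \eqref{flux}, $\langle f,\psi\rangle=\int\nabla f\cdot(\nabla u_0+V)\dmu\le\sqrt{18}\,\|\nabla f\|_{J^{-1}}\|\psi\|$. Lemma~\ref{lem:PW} and \eqref{dual} finish the proof. For a convex body, $H=\pi^2J$.
\end{proof}

\begin{remark}
For a general log-concave measure, $\ell_{\theta_i}\le2|x\cdot\theta_i|+\sqrt{12\,w_i}$. Indeed, if $p$ is the probability density on the line, then $2\tau_{\theta_i}\le1/p(0)$ by log-concavity, and $p$ has variance at least $1/(12p(0)^2)$. So Theorem~\ref{th:refl} gives \eqref{BCE1} for all functions, up to a universal factor, with $w_i+(x\cdot\theta_i)^2$ in place of $w_i$.
\end{remark}

\section{Limits of the estimates}\label{sec:limits}

\emph{The matrix inequality loses a constant even for convex bodies.} Let $\mu$ be uniform on the simplex $\{x\in\R_+^n;\ \sum x_i=n\}$, with its barycenter as origin and the transpositions as reflections. For $v$ parallel to the simplex,
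$$Hv\cdot v=\frac{\pi^2}{2n}\sum_{i<j}\frac{(v_i-v_j)^2}{(x_i+x_j)^2}.$$
Let $f=x_1-x_2$, and let $p_j=e^{-x_j}/\sum_{k\ge3}e^{-x_k}$ for $j\ge3$. Writing $v_1-v_2=\sum_jp_j[(v_1-v_j)+(v_j-v_2)]$, we get from Cauchy--Schwarz
$$H^{-1}\nabla f\cdot\nabla f\le\frac{2n}{\pi^2}\sum_{j\ge3}p_j^2\big[(x_1+x_j)^2+(x_2+x_j)^2\big].$$
Represent $x_j$ as $nY_j/\sum_kY_k$, with independent standard exponential variables $Y_j$. As $n\to\infty$, $\frac1n\sum_{k\ge3}e^{-x_k}$ tends to $1/2$, and it is bounded below by Jensen's inequality. So the integral of the right-hand side tends to
$$\frac{16}{\pi^2}\,\mathbb E\big[e^{-2Y_3}(Y_1+Y_3)^2\big]=\frac{16}{\pi^2}\cdot\frac{26}{27}<1.6,$$
whereas $\var_\mu(f)\to2$. Thus the arithmetic mean $\sum c_iw_iP_i$ in \eqref{clean} cannot be replaced by the harmonic mean $(\sum c_iw_i^{-1}P_i)^{-1}$.

\medskip
\emph{The energies of the slices cannot be replaced by their variances.} One might hope to deduce \eqref{clean} from an inequality of Efron--Stein type. Consider the unconditional body $\{(x,y)\in\R^k\times\R^k;\ \|x\|_\infty+\|y\|_\infty\le1\}$ and $f=\|x\|_\infty$. The law of $f$ is $\mathrm{Beta}(k,k+1)$, so its variance is of order $1/k$. Comparing $f$ with $\max_{j\ne i}|x_j|$ on lines in direction $e_i$ shows that the sum of the expected variances along coordinate lines is at most the mean square of the gap between the two largest $|x_j|$. This is at most $2/k^2$.

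\medskip
\emph{Without symmetry, linear functions do not govern the weighted inequality.} For $T\ge2$, take the log-concave density proportional to $e^{-s}$ on the triangle $\{(s,t);\ s\ge0,\ |t|\le1-s/T\}$. Slice it in the two directions $(1,\pm1)/\sqrt2$. The covariance is bounded above and $\int w_i\dmu$ is bounded below, uniformly in $T$. So \eqref{clean} holds for linear functions up to a factor independent of $T$. On the other hand, the chords through $(s,t)$ have length at most $8\sqrt2\,(1-s/T)$, so $w_i\le C/T^2$ on $A=\{s>T-1\}$. For $f=(s-T+1)_+$, the variance is at least $c\,\mu(A)$, while the right-hand side of \eqref{clean} is at most $C\mu(A)/T^2$. Here $c,C>0$ are numerical constants.

\medskip
Two questions are left open. We do not know whether the average over $G$ can be dropped from Corollary~\ref{cor} for every family that is not stable under conjugacy. For convex bodies and reflections, Theorem~\ref{th:refl} does so at the price of a universal factor. Nor do we know whether \eqref{BCE1} extends to all functions, up to a universal factor, for every log-concave measure and arbitrary isometries.

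\appendix
\section*{Appendix: Two facts about reflection groups}

Let $G$ be the closed group generated by reflections whose normals span $\R^n$. Then $\R^n$ is an orthogonal sum of subspaces $F_a$, and $G$ is the product of reflection groups $G_a$ acting irreducibly on them. By a theorem of Eaton and Perlman \cite{EP}, an infinite irreducible group generated by reflections is dense in the orthogonal group. So each $G_a$ is either finite or the full orthogonal group of $F_a$.

Let $\Theta_a\subset F_a$ be the set of unit normals of the reflections in $G_a$. It is a finite set or a sphere. Let $\sigma$ be the measure which is uniform on each $\Theta_a$, with mass $\dim F_a$. It is $G$-invariant, so by irreducibility
\begin{equation}\label{iso}
\int_{F_a}\theta\otimes\theta\,d\sigma(\theta)=P_{F_a}.
\end{equation}

\begin{lemma}\label{lem:four}
Let $G_a$ be finite, and let $\nu$ be a positive measure on $\Theta_a$ with $\int\theta\otimes\theta\,d\nu=P_{F_a}$. Then $\nu\{\theta;\ \theta\cdot\omega\ne0\}\le4$ for every $\omega\in\Theta_a$.
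\end{lemma}

\begin{proof}
The total mass of $\nu$ is $\dim F_a$, so we may assume $\dim F_a\ge5$. By Coxeter's classification \cite{Hu}, $G_a$ is then of type $A$, $B$, $D$ or $E$. In these types, $\theta\cdot\omega\neq0$ implies $|\theta\cdot\omega|\ge1/2$. Since $\int(\theta\cdot\omega)^2d\nu=1$, the claim follows.
\end{proof}

The next lemma confirms the relation between spectral gaps and decompositions of the identity suggested in \cite[\S5]{BCE}. For finite groups it is known: see \cite{DS} for the symmetric group, and \cite{CD}, where the Coxeter number is observed to be the least non-zero generalized Coxeter number. We include a proof that needs no case analysis. It follows the usual reduction to small subsystems, as in \cite{Kn,Ca}.

\begin{lemma}\label{lem:gap}
Let $G\subset\cO_n(\mu)$ be as above. The operator $N=\frac12\int(I-U_{S_\theta})\,d\sigma(\theta)$ on $L^2(\mu)$ has its spectrum in $\{0\}\cup[1,\infty)$. Its kernel consists of the $G$-invariant functions.
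\end{lemma}

\begin{proof}
The kernel is identified by $\langle N\varphi,\varphi\rangle=\frac14\int\|\varphi-U_{S_\theta}\varphi\|^2d\sigma$. The contributions of the factors to $N$ commute, so it suffices to treat one factor $F$, of dimension $d$.

Suppose that its group is finite, with set of reflections $\mathcal R$. Let $\theta_r$ be a unit normal of $r$, and put $N_r=\frac12(I-U_r)$ and $T=\sum_{r\in\mathcal R}N_r$. Let $X$ be a plane spanned by two normals. The $m_X$ reflections with normal in $X$ are the reflections of a dihedral group. Let $T_X$ be the sum of the corresponding $N_r$. The average of these $U_r$ is the product of one of them with the projection onto the invariants of the rotation subgroup, so its spectrum lies in $\{-1,0,1\}$. Hence $T_X^2\ge\frac{m_X}2T_X$. Two distinct reflections determine exactly one plane, so
$$T^2=T+\sum_X(T_X^2-T_X)\ge\sum_{r\in\mathcal R}\Big(1+\sum_{X\ni\theta_r}\big(\tfrac{m_X}2-1\big)\Big)N_r .$$
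For $\theta_r\in X$ we have $\sum_{s:\,\theta_s\in X}(\theta_r\cdot\theta_s)^2=m_X/2$. So the coefficient of $N_r$ is $\sum_{s\in\mathcal R}(\theta_r\cdot\theta_s)^2$, which equals $|\mathcal R|/d$ by \eqref{iso}. The contribution $N_F=\frac d{|\mathcal R|}T$ of the factor thus satisfies $N_F^2\ge N_F$.

Suppose now that the group is the orthogonal group of $F$, with $d\ge2$. Expand in spherical harmonics of $P_Fx$. On the harmonics of degree $k\ge1$, $N_F$ is a scalar. Taking traces, it equals $d$ times the proportion, in dimension, of those which are odd under a given $S_\theta$. A harmonic polynomial is determined by its Cauchy data on $\theta^\perp$, which are arbitrary. So the even and odd subspaces have dimensions $\binom{k+d-2}{d-2}$ and $\binom{k+d-3}{d-2}$. The scalar is $dk/(2k+d-2)$, which is at least $1$.
\end{proof}

\end{document}
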